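\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\rdd}{\mathbb{R}^{2d}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\w}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\tr}{\operatorname{tr}}

\title{Smoothing of measure data for the Vlasov--Poisson--Fokker--Planck system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the repulsive Vlasov--Poisson--Fokker--Planck system in dimension $d\ge2$, starting from a measure of finite energy and of arbitrary size. We construct a global renormalized solution which belongs to $L^{1+1/d}$ at every positive time. The datum is attained whenever it is the sum of an arbitrary monokinetic measure, an integrable function and countably many regular streams. In the plane the solution is also a distributional one. For $d\ge3$ and no friction, it converges in $L^1$ to Kolmogorov's fundamental solution.
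\end{abstract}

\maketitle

\section{Introduction}

The state of a plasma of identical charges is a Borel probability measure $\mu$ on the phase space $\rd_x\times\rd_v$, $d\ge2$. Its spatial marginal is the density $\rho$, and the spatial marginal of $v\mu$ is the current $j$. The charges repel each other through the Coulomb potential $W$, which is $-\frac1{2\pi}\log|x|$ if $d=2$ and $c_d|x|^{2-d}$ if $d\ge3$, with $-\Delta W=\delta_0$ and $W(0)=+\infty$. The energy of the state is
\[
\E(\mu):=\frac12\int|v|^2\,d\mu+\w(\rho),\qquad
\w(\rho):=\frac12\iint W(x-y)\,d\rho(x)\,d\rho(y).
\]
Throughout the paper the initial state $\mu_0$ is a probability measure with the following properties:
\begin{itemize}
\item[\it i)] its second moments are finite, i.e.
\begin{equation}\label{mom}
\int(|x|^2+|v|^2)\,d\mu_0<\infty;
\end{equation}
\item[\it ii)] its energy is finite, i.e.
\begin{equation}\label{fin}
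\E(\mu_0)<\infty.
\end{equation}
\end{itemize}
The evolution we consider is the Vlasov--Poisson--Fokker--Planck system
\begin{equation}\label{main}
\partial_tf+v\cdot\nabla_xf+\operatorname{div}_v\big((E-bv)f\big)=\Delta_vf,\qquad E=K*\rho,\quad K=-\nabla W,
\end{equation}
with friction $b\ge0$. Mass, charge and diffusivity are set equal to one for brevity; other positive values only change the constants. The model case of a singular datum is a \emph{cold plasma}, $\mu_0=\rho_0(dx)\,\delta_{u_0(x)}(dv)$. Here $u_0$ is merely measurable, and $\rho_0$ may live on a hypersurface or on a fractal set.

For data which are functions, the theory of \eqref{main} is classical. Global smooth solutions were obtained in \cite{D} for $d\le2$ and in \cite{B1} for $d=3$; their regularization is studied in \cite{B2}. Weak solutions with $L^q$ data are constructed in \cite{CS1}, and renormalized solutions with data of finite energy and finite entropy in \cite{DL1}. See \cite{CJ} for more singular forces.

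For measures, global existence without a size restriction was proved by Zheng and Majda \cite{ZM} in one dimension, where the force is bounded (see also \cite{H} for the equation without diffusion). In higher dimension, Carrillo and Soler \cite{CS2} treated measures in Morrey spaces, and Hao, R\"ockner and Zhang \cite{HRZ} measures in Besov spaces. These results are perturbative: they restrict the concentration of the datum, and they are local in time or require smallness. To our knowledge, the Cauchy problem for $d\ge2$ has remained open for singular measures of which only the energy is controlled, even for a cold plasma.

The difficulty is that diffusion acts only on $v$. Its effect is usually carried over to $x$ by treating the force as a perturbation of the operator $\partial_t+v\cdot\nabla_x-\Delta_v$. By scaling, this asks for $E\in L^\infty_tL^q_x$ with $q\ge3d$, while the energy provides only $q=2$.

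We avoid estimating the force by means of the idea with which Carrillo, Lisini and Mainini \cite[\S4.2]{CLM} identify the minimal subgradient of a non-smooth radial interaction energy. Since the kernel is antisymmetric, its pairing with a vector field $\xi$ involves only the increments $\xi(x)-\xi(y)$. Since it is parallel to $x-y$, the pairing has a sign whenever $\xi$ is monotone, however irregular the kernel may be. In \cite{CLM} the field $\xi$ is generated by the potential itself. Here it is the spatial part of an optimal transport map in space-time. This choice, and the dispersive estimate it yields (Proposition \ref{serre}), are due to Serre \cite{Se1,Se2}.

By itself that estimate carries no information on cold states. Our observation is that it is complementary to the dissipation: dispersion is strong where the local velocity distribution is wide, and diffusion is strong where it is narrow. For the exponent $1+1/d$ the two combine into an inequality in the manner of Nash \cite{N}, in which the force no longer appears. Serre's theory was used earlier to prove smoothing for the multidimensional Burgers equation \cite{SS}.

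\subsection*{The main results}
The basic estimate is the following.

\emph{For every repulsive central force, regular solutions of unit mass satisfy
\[
\iint f_t^{1+1/d}\,dx\,dv\le C_d\,(1+bt)\,e^{bt}\,t^{-5/2}\,\sup_{s\le t}\iint|v|f_s\,dx\,dv ,
\]
where $C_d$ depends only on the dimension.}

From it we deduce the existence theorem.

\emph{Every cold plasma satisfying \eqref{mom} and \eqref{fin} is the initial datum of a global renormalized solution of \eqref{main}, which belongs to $L^{1+1/d}$ for all $t>0$. The same is true if the datum contains, in addition, an integrable function and countably many Lipschitz streams with integrable densities.}

Two limitations should be stated at once. For an arbitrary measure satisfying \eqref{mom} and \eqref{fin} we obtain the solution and all the estimates for $t>0$, but at $t=0$ we recover only the density and the current. Thus general multi-stream data on a singular set are not fully covered. Moreover, we do not address uniqueness.

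\subsection*{Asymptotic behavior}
For $b=0$ and $d\ge3$ the basic estimate gives the decay rate of the linear equation. We deduce that our solutions approach the fundamental solution of Kolmogorov's equation. Convergence of this kind was proved in \cite{CSV} for solutions obeying decay bounds which are available for small data. Here neither smallness nor regularity is assumed.

\subsection*{Plan of the paper}
Section \ref{framework} contains the definitions, the precise statements and the approximation scheme. The basic estimate is proved in Section \ref{smoothing}. Section \ref{limit} constructs the solution for positive times, and Section \ref{datum} identifies its initial value. Section \ref{asymptotic} concerns large times. Two facts on the linear equation are collected in the Appendix.

\section{Renormalized solutions and the regularized system}\label{framework}

\subsection{The functional setting}
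We fix
\[
p:=1+\frac1d .
\]
Narrow convergence is convergence against bounded continuous functions, and $\|\cdot\|_1$ denotes both the $L^1$ norm and the total variation norm.

Let $\eta\in C_c^\infty(\rd)$ be a radial probability density, and split
\[
W=W^\flat+W^\sharp,\qquad W^\sharp:=W*\eta .
\]
By Newton's theorem, $W^\flat$ is nonnegative and compactly supported, and $|\nabla W^\flat|\le|K|$. The function $W^\sharp$ is smooth with bounded gradient. Hence $\w$ is well defined on measures with finite second moment. It is lower semicontinuous along narrowly convergent sequences with bounded second moments. The Fourier transform of $W^\flat$ is $(1-\hat\eta)/|\xi|^2$, with $0\le1-\hat\eta\le2$. Therefore, for smooth rapidly decaying densities,
\begin{equation}\label{flat}
\|\nabla W^\flat*\rho\|_{L^2}^2\le2\iint W^\flat(x-y)\,d\rho\,d\rho .
\end{equation}

The following notion comes from DiPerna and Lions \cite{DL1}.

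\begin{defi}[\textbf{Renormalized solution}]
A narrowly continuous curve $(f_t)_{t>0}$ of probability densities is a renormalized solution of \eqref{main} if the following holds on $(0,\infty)\times\rdd$. The functions $E=K*\rho$ and $\nabla_v\min(f,k)$, $k>0$, are in $L^2_\loc$, and
\begin{equation}\label{ren}
(\partial_t+v\cdot\nabla_x-\Delta_v)S(f)+(E-bv)\cdot\nabla_vS(f)=db\,fS'(f)-S''(f)|\nabla_vf|^2
\end{equation}
in distributions, for every smooth $S$ such that $S'$ has compact support in $[0,\infty)$.
\end{defi}

\begin{defi}[\textbf{Admissible data}]
A finite nonnegative measure on $\rdd$ is \emph{cold} if it is concentrated on the graph $v=u(x)$ of a Borel map. Such a measure $g$, cold or not, is \emph{non-focusing} if there are $A,s_0>0$ such that, for all $s\in[0,s_0]$, its image under $(x,v)\mapsto x+sv$ has a density bounded by $A$. The datum $\mu_0$ is \emph{admissible} if it is the sum of one cold measure and countably many non-focusing measures.
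\end{defi}

Example \ref{examples} shows that the data mentioned in the Introduction are admissible.

\begin{theorem}\label{existence}
Let $d\ge2$, $b\ge0$, and let $\mu_0$ satisfy \eqref{mom} and \eqref{fin}. There is a renormalized solution $f$ of \eqref{main} with the following properties.
\begin{itemize}
\item[\it a)] For all $t>0$,
\[
\E(f_t)+b\int_0^t\!\iint|v|^2f_s\,dx\,dv\,ds\le\E(\mu_0)+d\,t .
\]
\item[\it b)] For $0<t\le T$ we have $\|f_t\|_{L^p}^p\le Ct^{-5/2}$, where $C$ depends only on $d,b,T$ and on the quantities in \eqref{mom} and \eqref{fin}. If $d\ge3$, then
\begin{equation}\label{explicit}
\|f_t\|_{L^p}^p\le C_d(1+bt)e^{bt}\,(\E(\mu_0)+t)^{1/2}\,t^{-5/2}\qquad\text{for all }t>0 .
\end{equation}
\item[\it c)] If $d=2$, then $Ef\in L^1_\loc$ and \eqref{main} holds in distributions for $t>0$.
\item[\it d)] As $t\downarrow0$ the measures $f_t$ are tight. Each limit point has the same density and current as $\mu_0$, and no larger kinetic energy. If $\mu_0$ is admissible, then $f_t\to\mu_0$ narrowly.
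\end{itemize}
\end{theorem}

Let $G_t$ be the solution of $\partial_tG+v\cdot\nabla_xG=\Delta_vG$ with initial datum $\delta_{(0,0)}$.

\begin{theorem}\label{longtime}
If $d\ge3$ and $b=0$, the solution constructed in Theorem \ref{existence} satisfies $\|f_t-G_t\|_1\to0$ as $t\to\infty$.
\end{theorem}

\subsection{The approximation scheme}
Put $\eta_n(x)=n^d\eta(nx)$, $W_n=W*\eta_n*\eta_n$ and $K_n=-\nabla W_n$. Newton's theorem gives
\begin{equation}\label{newton}
K_n(x)=m_n(|x|)K(x),\qquad m_n:[0,\infty)\to[0,1]\ \text{nondecreasing}.
\end{equation}
Let $B_n$ be the centered ball of radius $n$ in $\rdd$, and let $c_n=1/\mu_0(B_n)$. We consider only large $n$, so that $c_n\le2$. For a measure $g\le\mu_0$ we write
\begin{equation}\label{data}
g^{(n)}:=c_n\,(\mathbf 1_{B_n}g)*(\eta_n\otimes\eta_n).
\end{equation}
Let $f^n$ solve \eqref{main} with $K_n$ in place of $K$ and with datum $\mu_0^{(n)}\in C_c^\infty$. All derivatives of $K_n$ are bounded, so $f^n$ is the law of a McKean--Vlasov diffusion with smooth coefficients \cite{Sz}. It is global, and it is a $C^1$ curve of probability densities in the Schwartz class. We call such solutions \emph{regular}. We set
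\[
E^n=K_n*\rho^n,\qquad \E_n(\mu)=\frac12\int|v|^2\,d\mu+\w(\rho*\eta_n).
\]

\begin{pro}\label{energy}
We have $\limsup_n\E_n(\mu_0^{(n)})\le\E(\mu_0)$ and
\begin{equation}\label{enid}
\frac d{dt}\E_n(f^n_t)=d-b\iint|v|^2f^n_t .
\end{equation}
For $t\le T$ and large $n$, the quantities
\begin{equation}\label{bounds}
\iint(|x|^2+|v|^2)f^n_t,\qquad \|E^n_t\|_{L^2+L^\infty},\qquad \iint|x-y|\,|K_n(x-y)|\,d\rho^n_t\,d\rho^n_t
\end{equation}
are bounded by a constant with the dependence stated in Theorem \ref{existence} b).
\end{pro}

\begin{proof}
Identity \eqref{enid} follows by integration by parts. The second moments of $\mu_0^{(n)}$ converge to those of $\mu_0$. Let $\rho_{0,n}\le\rho_0$ be the density of $\mathbf 1_{B_n}\mu_0$. Convolution with a radial probability density does not increase $W$, so the potential part of $\E_n(\mu_0^{(n)})$ is at most $c_n^2\w(\rho_{0,n})$. This tends to $\w(\rho_0)$ by dominated convergence.

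Write $N(t)=\iint|x|^2f^n_t$ and $\tilde\rho=\rho^n_t*\eta_n$. Since $W^\sharp$ is Lipschitz, \eqref{enid} gives
\[
\iint|v|^2f^n_t+\iint W^\flat(x-y)\,d\tilde\rho\,d\tilde\rho\le C(1+t+N(t)).
\]
Also $N'\le N+\iint|v|^2f^n_t$. By Gronwall's lemma all these quantities are bounded on $[0,T]$. The bound on $E^n=-\eta_n*(\nabla W^\flat+\nabla W^\sharp)*\tilde\rho$ follows from \eqref{flat}.

If $d=2$, then $|x||K_n(x)|\le\frac1{2\pi}$. If $d\ge3$, then \eqref{newton} gives $W_n(x)\ge m_n(|x|)W(x)$, hence $|x||K_n(x)|\le(d-2)W_n(x)$. In both cases the last bound in \eqref{bounds} follows.
\end{proof}

\section{Monotone fields and the smoothing estimate}\label{smoothing}

In this section $f$ is a regular solution of \eqref{main} for an arbitrary kernel of the form
\begin{equation}\label{central}
K(x)=\kappa(|x|)\,x,\qquad\kappa\ge0,
\end{equation}
which is smooth and bounded together with its derivatives. All constants depend only on $d$. For a Schwartz function $g\ge0$ of the velocity, define the $(1+d)\times(1+d)$ matrix $M[g]$ and the number $D[g]$ by
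\[
M[g]:=\int(1,v)\otimes(1,v)\,g(v)\,dv,\qquad D[g]:=(\det M[g])^{1/d}.
\]
We also set $\Pi(t):=\sup_{s\le t}\iint|v|f_s$.

\begin{theorem}\label{nash}
For every $t>0$,
\[
\iint f_t^p\,dx\,dv\le C(1+bt)\,e^{bt}\,t^{-5/2}\,\Pi(t).
\]
\end{theorem}

We prove this after three preliminary results. The first is the sign property used in \cite[\S4.2]{CLM}.

\begin{lem}\label{sign}
If $\xi:\rd\to\rd$ is bounded and monotone, then $\int\xi\cdot(K*\rho)\,d\rho\ge0$ for every probability measure $\rho$.
\end{lem}

\begin{proof}
Exchanging $x$ and $y$ and using \eqref{central}, the integral equals
\[
\frac12\iint\kappa(|x-y|)\,\langle x-y,\xi(x)-\xi(y)\rangle\,d\rho(x)\,d\rho(y).
\]
The integrand is nonnegative.
\end{proof}

The second is Serre's estimate \cite{Se1,Se2}, with the friction included. We give the proof, by his method, in the form we need.

\begin{pro}[\textbf{Dispersion}]\label{serre}
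For every $T>0$,
\[
\int_0^T\!\!\int D[f(t,x,\cdot)]\,dx\,dt\le C(1+bT)\,\Pi(T).
\]
\end{pro}

\begin{proof}
Write $M=M[f(t,x,\cdot)]$. Put $a=(2+bT)\Pi(T)$, and let $Z=[-a,a]\times\{|x|\le1\}\subset\R^{1+d}$.

Let $\Theta(t,x)$ be a smooth convex function on $\R^{1+d}$, with gradient in $Z$ and bounded higher derivatives. Test \eqref{main} with $\partial_t\Theta+v\cdot\nabla_x\Theta$. This function is affine in $v$, so the diffusion term vanishes and
\[
\frac d{dt}\iint(\partial_t\Theta+v\cdot\nabla_x\Theta)f
=\int\tr(\nabla^2\Theta\,M)\,dx+\int\nabla_x\Theta\cdot E\,d\rho-b\iint v\cdot\nabla_x\Theta\,f .
\]
The field $\nabla_x\Theta(t,\cdot)$ is monotone, so the term containing $E$ is nonnegative by Lemma \ref{sign}. Integrating in time,
\begin{equation}\label{convextest}
\int_0^T\!\!\int\tr(\nabla^2\Theta\,M)\,dx\,dt\le2a+(2+bT)\Pi(T)=3a .
\end{equation}

Let $Q\subset(0,T)\times\rd$ be a bounded open set with $I:=\int_Q(\det M)^{1/d}>0$, and put $\varphi=I^{-1}(\det M)^{1/d}\mathbf 1_Q$. By Brenier's theorem \cite{Br1}, there is a convex function $\Theta_0$ whose gradient pushes $\varphi$ to the uniform probability on $Z$. Replacing it by the supremum of its supporting affine functions with slopes in $Z$, we may assume that it is finite on $\R^{1+d}$, with gradient in $Z$.

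The distributional Hessian of $\Theta_0$ is a nonnegative matrix-valued measure. Let $H$ be the density of its absolutely continuous part. McCann's Jacobian identity \cite{McC} states that $\det H=|Z|\varphi$ a.e.\ on $\{\varphi>0\}$.

For a standard mollifier $\zeta_\eps$ we have $\nabla^2(\Theta_0*\zeta_\eps)\ge H*\zeta_\eps$, and $H*\zeta_\eps\to H$ a.e. Hence \eqref{convextest} and Fatou's lemma give $\int_Q\tr(HM)\le3a$. By the arithmetic-geometric mean inequality,
\[
3a\ge(d+1)\int_Q(|Z|\,\varphi\det M)^{\frac1{d+1}}=(d+1)\,|Z|^{\frac1{d+1}}I^{\frac d{d+1}}.
\]
Since $|Z|=Ca$, we get $I\le Ca$. Now let $Q$ increase to $(0,T)\times\rd$.
\end{proof}

The third result couples dispersion with dissipation. It concerns the velocity variable alone.

\begin{lem}\label{velocity}
Let $g\ge0$ be a Schwartz function on $\rd$, and set
\[
m=\int g,\qquad A=\int g^p,\qquad J=\int|\nabla g^{p/2}|^2,\qquad D=D[g].
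\]
Then
\begin{equation}\label{two}
m^p\le C\,A^{2/3}D^{1/3},\qquad A\le C\,J^{3/5}D^{2/5}.
\end{equation}
\end{lem}

\begin{proof}
We may assume $m>0$. Let $u$ and $\Sigma$ be the mean and the covariance matrix of $g/m$. Then $\det M[g]=m^{d+1}\det\Sigma$, so that $D=m^p(\det\Sigma)^{1/d}$.

By Chebyshev's inequality, the ellipsoid $\{\langle\Sigma^{-1}(v-u),v-u\rangle\le2d\}$ carries at least half of the mass. Its volume is $C(\det\Sigma)^{1/2}$. Since $1-\frac1p=\frac1{d+1}$, H\"older's inequality gives
\[
m\le C\,A^{1/p}(\det\Sigma)^{\frac1{2(d+1)}}.
\]
Raising this to the power $2p$ and multiplying by $m^p$, we obtain $m^{3p}\le CA^2D$. This is the first inequality.

Now apply to $w=g^{p/2}$ the Gagliardo--Nirenberg inequality
\[
\|w\|_{L^2}\le C\,\|\nabla w\|_{L^2}^{1/3}\,\|w\|_{L^{2/p}}^{2/3}.
\]
Its exponents are correct because $\frac12=\frac13(\frac12-\frac1d)+\frac23\cdot\frac p2$. It reads $A^3\le CJm^{2p}$. By the first inequality, $A^3\le CJA^{4/3}D^{2/3}$, which is the second one.
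\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{nash}}]
Set
\[
y(t)=\iint f_t^p,\qquad \mathcal J(t)=\iint|\nabla_vf_t^{p/2}|^2,\qquad \mathcal D(t)=\int D[f(t,x,\cdot)]\,dx .
\]
The field $(v,E)$ is divergence free in phase space, and $d(p-1)=1$. Thus
\begin{equation}\label{lp}
y'=b\,y-\frac4{d+1}\,\mathcal J .
\end{equation}
Integrating the second inequality of \eqref{two} in $x$ and using H\"older's inequality, we get $y\le C\mathcal J^{3/5}\mathcal D^{2/5}$. Hence $z=e^{-bt}y$ satisfies $z'\le-c\,z^{5/3}\mathcal D^{-2/3}$ for a.e.\ $t$. It follows that
\[
z(t)^{-2/3}\ge c\int_0^t\mathcal D(s)^{-2/3}\,ds\ge c\,t^{5/3}\Big(\int_0^t\mathcal D(s)\,ds\Big)^{-2/3},
\]
where the last step is again H\"older's inequality. So $z(t)\le Ct^{-5/2}\int_0^t\mathcal D$, and Proposition \ref{serre} concludes the proof.
\end{proof}

\section{The solution for positive times}\label{limit}

We return to the approximations $f^n$. By \eqref{newton}, their kernels satisfy \eqref{central}. Fix $0<\tau<T$; constants may now depend on $\tau,T,b$ and $\mu_0$. Theorem \ref{nash} and \eqref{bounds} control $\iint(f^n_t)^p$ on $[\tau,T]$. Then \eqref{lp} controls the dissipation. The first inequality of \eqref{two}, together with Proposition \ref{serre} and H\"older's inequality, controls the density. Altogether,
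\begin{equation}\label{uniform}
\sup_{\tau\le t\le T}\iint(f^n_t)^p+\int_\tau^T\!\!\iint|\nabla_v(f^n)^{p/2}|^2+\int_\tau^T\!\!\int(\rho^n)^p\le C .
\end{equation}

Let $\Gamma$ be smooth, nondecreasing and concave, with $\Gamma(s)=s$ on $[0,1]$ and $\Gamma$ constant on $[2,\infty)$. Put $\Gamma_k(s)=k\Gamma(s/k)$. Since $1<p<2$, \eqref{uniform} implies, on $(\tau,T)\times\rdd$,
\begin{equation}\label{trunc}
\begin{gathered}
\|\nabla_v\Gamma_k(f^n)\|_{L^2}^2\le Ck^{2-p},\\
\big\|\Gamma_k''(f^n)|\nabla_vf^n|^2\big\|_1+\sup_{\tau\le t\le T}\|f^n_t-\Gamma_k(f^n_t)\|_1\le Ck^{1-p}.
\end{gathered}
\end{equation}
Each $f^n$ satisfies \eqref{ren}, with $E^n$ in place of $E$. The passage to the limit follows the lines of \cite{DL1,DL2}.

\begin{proof}[\textbf{Proof of Theorem \ref{existence} a), b), c)}]
\emph{Step 1: compactness.} Let $\chi\in C_c^\infty((\tau,T)\times\rdd)$. By \eqref{ren}, \eqref{bounds} and \eqref{trunc}, for fixed $k$ the sequence
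\[
(\partial_t+v\cdot\nabla_x-\Delta_v)\big(\chi\,\Gamma_k(f^n)\big)
\]
is bounded in $L^1$. By Lemma \ref{compact}, $\Gamma_k(f^n)$ is relatively compact in $L^1_\loc$. The last bound in \eqref{trunc} and the bound on the moments then show that $f^n$ is relatively compact in $L^1((\tau,T)\times\rdd)$.

Next let $\phi\in C_c^\infty(\rdd)$. Test \eqref{ren} for $S=\Gamma_k$ with $\phi$, moving all derivatives in the left-hand side onto $\phi$. With \eqref{trunc} this gives
\[
\Big|\iint\phi\,(f^n_t-f^n_s)\Big|\le C_{k,\phi}|t-s|+C_\phi\,k^{1-p},\qquad s,t\in[\tau,T].
\]
As $k$ is arbitrary, the curves $f^n$ are narrowly equicontinuous on $[\tau,T]$.

We extract a diagonal subsequence and find a narrowly continuous curve $(f_t)_{t>0}$ of probability measures. It satisfies $f^n_t\to f_t$ narrowly for every $t>0$. Moreover $f^n\to f$ a.e.\ and in $L^1((\tau,T)\times\rdd)$ for all $\tau,T$. Consequently $E^n\to E=K*\rho$ in $L^1_\loc$.

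By lower semicontinuity, $f$ inherits \eqref{uniform} and the first two bounds in \eqref{bounds}. In the same way, a) follows from Proposition \ref{energy}, and b) follows from Theorem \ref{nash}. For \eqref{explicit}, note that $\w\ge0$ when $d\ge3$, so that $\Pi(t)^2\le2\E_n(\mu_0^{(n)})+2d\,t$.

\emph{Step 2: the equation.} Put $g=\Gamma_k(f)$. Then $g$ is bounded and $\nabla_vg\in L^2$. We pass to the limit in \eqref{ren} for $S=\Gamma_k$, writing the force term as $\operatorname{div}_v(E^n\Gamma_k(f^n))$. On $(\tau,T)\times\rdd$ we obtain
\[
(\partial_t+v\cdot\nabla_x-\Delta_v)g=R+\lambda_k,\qquad R:=db\,f\Gamma_k'(f)-(E-bv)\cdot\nabla_vg\in L^1_\loc .
\]
Here $\lambda_k$ is a measure, and $\|\lambda_k\|_1\le Ck^{1-p}$ by \eqref{trunc}.

Let $g_\eps=g*\zeta_\eps$, with a standard mollifier in $(t,x,v)$. Then
\[
(\partial_t+v\cdot\nabla_x-\Delta_v)g_\eps=R*\zeta_\eps+\lambda_k*\zeta_\eps+g*(v\cdot\nabla_x\zeta_\eps).
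\]
The last term tends to zero in $L^1_\loc$. Indeed, its kernel is bounded in $L^1$, has integral zero, and has support shrinking to the origin.

Take $S$ with $S'$ supported in $[0,k)$, so that $S(g)=S(f)$. Multiply by $S'(g_\eps)$ and let $\eps\to0$, using that $\nabla_vg_\eps\to\nabla_vg$ in $L^2_\loc$. We find that the two sides of \eqref{ren} differ by a measure of total variation at most $C\|S'\|_\infty k^{1-p}$. This difference does not depend on $k$, so it vanishes. Hence $f$ is a renormalized solution.

\emph{Step 3: the planar case.} Let $d=2$, so that $p=\frac32$ and $f,\rho\in L^{3/2}$ on $(\tau,T)$. The field $\nabla W^\flat*\rho$ belongs to $L^{3/2}_tL^6_x$ by the Hardy--Littlewood--Sobolev inequality. It belongs to $L^\infty_tL^2_x$ by the proof of Proposition \ref{energy}. By interpolation it is in $L^3_{t,x}$, so $Ef\in L^1_\loc$.

Take $S=\Gamma_k$ in \eqref{ren} and let $k\to\infty$. The last term is $O(k^{1-p})$ in $L^1$. The other terms, written in divergence form, converge by dominated convergence. This proves c).
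\end{proof}

\section{The initial datum}\label{datum}

For a bounded field $F(t,x)$, Lipschitz in $x$, let $P^F_{s,t}$ be the evolution of measures under the linear equation obtained from \eqref{main} by prescribing $E=F$. It is the evolution of the laws of
\begin{equation}\label{sde}
dX=V\,dt,\qquad dV=(F(t,X)-bV)\,dt+\sqrt2\,dB .
\end{equation}
In particular, $f^n_t=P^{E^n}_{s,t}f^n_s$.

The non-focusing part of the datum will be recovered by comparison with the case $F=0$. The cold part is then determined by its density, current and energy, as in the modulated energy method \cite{Br2}.

\begin{proof}[\textbf{Proof of Theorem \ref{existence} d)}]
Tightness follows from the bound on the moments. Let $\mu_*$ be a limit point of $f_t$ as $t\downarrow0$.

\emph{Step 1: density, current and energy.} Let $\phi\in C_c^\infty(\rd)$ and $\xi\in C_c^\infty(\rd;\rd)$. We have $\frac d{dt}\int\phi\,d\rho^n=\iint v\cdot\nabla\phi\,f^n$. By the antisymmetry of $K_n$,
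\[
\frac d{dt}\iint\xi\cdot v\,f^n=\iint\langle(v\cdot\nabla)\xi-b\xi,v\rangle f^n
+\frac12\iint\langle K_n(x-y),\xi(x)-\xi(y)\rangle\,d\rho^n\,d\rho^n .
\]
By \eqref{bounds}, both derivatives are bounded on $[0,1]$, uniformly in $n$. Let $n\to\infty$ and then $t\to0$; the bound on the second moments allows us to pass to the limit in the current. We see that $\mu_*$ has the density and the current of $\mu_0$.

By a) and lower semicontinuity, $\E(\mu_*)\le\E(\mu_0)$. The two potential energies coincide and are finite, so
\begin{equation}\label{kinetic}
\int|v|^2\,d\mu_*\le\int|v|^2\,d\mu_0 .
\end{equation}

\emph{Step 2: the non-focusing part.} Suppose that $\mu_0=c+\sum_{i\ge1}g_i$, with $c$ cold and each $g_i$ non-focusing, with constants $A_i,s_i$. The measure $g_i^{(n)}$ defined in \eqref{data} is non-focusing with constants $2A_i,s_i$.

When $F=0$, the solution of \eqref{sde} satisfies $X_t=X_0+\theta(t)V_0+Y_t$. Here $\theta(t)=\int_0^te^{-bs}\,ds\le t$, and $Y_t$ is Gaussian and independent of $(X_0,V_0)$. Hence the spatial density of $P^0_{0,t}g_i^{(n)}$ is at most $2A_i$ for $t\le s_i$. Since $E^n_t$ is bounded in $L^2+L^\infty$, Lemma \ref{girsanov} gives
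\[
\big\|P^{E^n}_{0,t}g_i^{(n)}-P^0_{0,t}g_i^{(n)}\big\|_1\le C_i\sqrt t,\qquad t\le\min(s_i,1).
\]
By linearity and positivity, $f^n_t\ge\sum_{i\le N}P^{E^n}_{0,t}g_i^{(n)}$ for every $N$. Thus, for bounded continuous $\phi\ge0$ and small $t$, letting $n\to\infty$ yields
\[
\iint\phi f_t\ge\sum_{i\le N}\int\phi\,d(P^0_{0,t}g_i)-C_N\|\phi\|_\infty\sqrt t .
\]
Let $t\to0$ along the sequence defining $\mu_*$, and then $N\to\infty$. We conclude that $c_*:=\mu_*-\sum_ig_i$ is a nonnegative measure.

\emph{Step 3: the cold part.} Write $c=\rho_c(dx)\,\delta_{u(x)}(dv)$, with $u\in L^2(\rho_c)$. By Step 1, the measure $c_*$ has density $\rho_c$ and current $u\rho_c$. Expanding the square and using \eqref{kinetic},
\[
\int|v-u(x)|^2\,dc_*=\int|v|^2\,dc_*-\int|u|^2\,d\rho_c\le0 .
\]
Hence $c_*=c$, and so $\mu_*=\mu_0$.
\end{proof}

\begin{example}\label{examples}
Each of the following is a countable sum of non-focusing measures.
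\begin{itemize}
\item[$\bullet$] Any finite measure $a(x,v)\,dx\,\nu(dv)$, where $\nu$ is $\sigma$-finite. This includes all nonnegative functions in $L^1(\rdd)$. Indeed, we can split it into pieces with $a$ bounded and $\nu$ finite. The image of such a piece under $x+sv$ has density at most $\|a\|_\infty\nu(\rd)$.
\item[$\bullet$] Any stream $a(x)\,dx\,\delta_{u(x)}(dv)$, with $a\in L^1$ and $u$ Lipschitz. Indeed, we can split it into pieces with $a$ bounded. The map $x\mapsto x+su(x)$ has a $2$-Lipschitz inverse whenever $2s\operatorname{Lip}(u)\le1$.
\end{itemize}
To any countable sum of these one may add an arbitrary cold measure, subject only to \eqref{mom} and \eqref{fin}. For $d=3$, for instance, its density may be any compactly supported measure with $\rho_c(B_r(x))\le Cr^\alpha$ for some $\alpha>1$, and its velocity any field in $L^2(\rho_c)$.
\end{example}

\section{The asymptotic state in the frictionless case}\label{asymptotic}

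In this section $d\ge3$ and $b=0$.

\begin{proof}[\textbf{Proof of Theorem \ref{longtime}}]
We have $\w\ge0$ and $\|E^n_s\|_{L^2}^2\le2\w(\rho^n_s*\eta_n)$. Thus \eqref{enid} and Theorem \ref{nash} give, for $s\ge1$ and uniformly in $n$,
\begin{equation}\label{rates}
\iint|v|^2f^n_s+\|E^n_s\|_{L^2}^2\le Cs,\qquad\iint|x|^2f^n_s\le Cs^3,\qquad\iint(f^n_s)^p\le Cs^{-2}.
\end{equation}
The middle bound follows from the first, because $\frac d{ds}(\iint|x|^2f^n_s)^{1/2}\le(\iint|v|^2f^n_s)^{1/2}$.

Fix $\eps\in(0,\frac12)$ and $L>1$, and let $s=\eps t\ge1$. Let $g$ be the restriction of $f^n_s$ to the set where $f^n_s\le Ls^{-2d}$ and $|v|\le L\sqrt s$. By \eqref{rates},
\[
\|f^n_s-g\|_1\le C(L^{-1/d}+L^{-2})\le CL^{-1/d}.
\]
For every $r\ge0$ we have $\int g(x-rv,v)\,dv\le C_Ls^{-3d/2}$. Hence the spatial density of $P^0_{s,s+r}g$ obeys the same bound. By Lemma \ref{girsanov} and \eqref{rates},
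\[
\|P^{E^n}_{s,t}g-P^0_{s,t}g\|_1^2\le C_L\,s^{-3d/2}\,t^2 .
\]
Both evolutions are contractions for $\|\cdot\|_1$, and therefore
\begin{equation}\label{compare}
\|f^n_t-P^0_{s,t}f^n_s\|_1\le CL^{-1/d}+C_{L,\eps}\,t^{1-3d/4}.
\end{equation}

Let $\sigma$ be the image of $f^n_s$ under $(x,v)\mapsto(t^{-3/2}x,t^{-1/2}v)$. By \eqref{rates}, its second moments are at most $C\eps$. The scaling invariance of the linear equation gives
\[
\|P^0_{s,t}f^n_s-G_t\|_1=\|P^0_{\eps,1}\sigma-G_1\|_1\le\int\|P^0_{\eps,1}\delta_z-G_1\|_1\,d\sigma(z).
\]
The measure $P^0_{\eps,1}\delta_z$ is a nondegenerate Gaussian, which tends to $G_1$ in $L^1$ as $(\eps,z)\to(0,0)$. So the last integral is at most some $\omega(\eps)$, independent of $n$ and $t$, with $\omega(\eps)\to0$.

We add this to \eqref{compare}. The total variation is lower semicontinuous, so the resulting bound also holds for $\|f_t-G_t\|_1$. Let $t\to\infty$, then $L\to\infty$ and $\eps\to0$.
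\end{proof}

\begin{remark}
By Theorem \ref{longtime}, rescaling and Fatou's lemma,
\[
\liminf_{t\to\infty}t^2\|f_t\|_{L^p}^p\ge\|G_1\|_{L^p}^p>0 .
\]
Hence, for $b=0$, the large-time rate in \eqref{explicit} is optimal.
\end{remark}

\section{Appendix: two properties of the linear equation}

The first property goes back to \cite{DL2}.

\begin{lem}\label{compact}
Let $g_n$ be smooth functions supported in a fixed compact set $\mathcal K\subset\R^{1+2d}$. If $R_n=(\partial_t+v\cdot\nabla_x-\Delta_v)g_n$ is bounded in $L^1$, then $g_n$ is relatively compact in $L^1$.
\end{lem}

\begin{proof}
Extend $G$ by zero to $t\le0$; it is locally integrable on $\R^{1+2d}$. For $z'=(t',x',v')$ put
\[
G^{z'}(t,x,v)=G_{t-t'}\big(x-x'-(t-t')v',\,v-v'\big).
\]
Duhamel's formula reads $g_n=\int_{\mathcal K}G^{z'}R_n(z')\,dz'$. The map $z'\mapsto G^{z'}$ is continuous from $\mathcal K$ into $L^1(\mathcal K)$, so its range is compact. The functions $g_n$ lie in a fixed multiple of the closed absolutely convex hull of this range, which is compact as well.
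\end{proof}

The second is a standard entropy bound; see \cite{BRS} for estimates of this type. Its useful feature is that the force is integrated against the \emph{force-free} evolution.

\begin{lem}\label{girsanov}
Let $F$ be bounded and Lipschitz in $x$. Let $g$ be a finite nonnegative measure, and let $\rho^0_r$ be the spatial marginal of $P^0_{s,r}g$. Then
\[
\|P^F_{s,t}g-P^0_{s,t}g\|_1^2\le\frac{\|g\|_1}2\int_s^t\!\int|F(r,x)|^2\,d\rho^0_r(x)\,dr .
\]
\end{lem}

\begin{proof}
By homogeneity we may assume $\|g\|_1=1$. Let $\mathbb P^F$ and $\mathbb P^0$ be the laws on paths of \eqref{sde}, with and without the force, started from $g$ at time $s$. By Girsanov's theorem, the relative entropy of $\mathbb P^0$ with respect to $\mathbb P^F$ equals $\frac14\,\mathbb E^0\int_s^t|F(r,X_r)|^2\,dr$. By Pinsker's inequality, $\|\mathbb P^F-\mathbb P^0\|_1^2$ is at most twice this quantity. Passing to the marginals at time $t$ does not increase the total variation.
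\end{proof}

\end{document}
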